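\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[$L$-values in a false Tate curve tower]
{A short proof of Deligne's period conjecture for elliptic curves
in a false Tate curve tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

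\begin{abstract}
Let $E/\Q$ be an elliptic curve, $p$ an odd prime and $\rho$ a representation
of $\Gal(\Q(\mu_{p^n},\sqrt[p^n]{m})/\Q)$. Bouganis and Dokchitser proved that
the quotient of $L(E,\rho,1)$ by Deligne's period is algebraic and
Galois-equivariant. We give a shorter proof, which uses no period relation for
Hilbert modular forms and no local $\epsilon$-factors. It applies to every
representation induced from a character of an imaginary abelian field. The one
non-vanishing statement that it needs is proved in full.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-adic $L$-functions of non-commutative Iwasawa theory \cite{CFKSV} are
meant to interpolate the values $L(E,\rho,1)$, where $E/\Q$ is an elliptic
curve and $\rho$ runs over the Artin representations of a $p$-adic Lie
extension. For this to make sense one needs Deligne's period conjecture
\cite{Del}. In this setting (see \cite[\S2]{DEW}) it predicts that
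\begin{equation}\label{eqR}
 R(E,\rho)=\frac{L(E,\rho,1)}
 {\epsilon(\rho)\,\Omega_+(E)^{\dim\rho^+}|\Omega_-(E)|^{\dim\rho^-}}
\end{equation}
is algebraic, and that $R(E,\rho)^\sigma=R(E,\rho^\sigma)$ for all
$\sigma\in\Gal(\Qb/\Q)$.

Bouganis and Dokchitser \cite[Theorem 4.2]{BD} proved this for all $E$ and all
$\rho$ that factor through a false Tate curve extension
$$
 \bigcup_{n\ge1}\Q(\mu_{p^n},\sqrt[p^n]{m}),\qquad p\text{ an odd prime}.
$$
We give a short proof of their result (Theorem \ref{thmMain}). It yields the
conjecture for every $\rho$ induced from a character of an imaginary abelian
field $K$ (Theorem \ref{thmInd}). In that generality \cite[Corollary 3.5]{BD}
gives algebraicity, but not equivariance.

The proof in \cite{BD} starts from Shimura's theorem on Rankin--Selberg
products over the maximal real subfield of $K$, and converts the two factors of
Shimura's period into those of \eqref{eqR} separately. The Petersson norm is
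compared with $\Omega_+\Omega_-$ in \cite[Theorem 3.4]{BD}. This takes an
$\epsilon$-factor computation and a non-vanishing abelian twist that is highly
ramified at every bad prime, supplied by Rohrlich's theorems
\cite{Roh1,Roh2}. The Gauss sum is compared with $\epsilon(\rho)$ by a second
computation \cite[Proposition 4.5]{BD}, which treats products of cyclotomic
and anticyclotomic characters. The extension to higher weight in
\cite[\S2]{CDLSS} goes through the same two steps.

We carry out neither. A change of variable in the Gauss sums turns Shimura's
theorem into the statement that $R(E,\rho)/\kappa$ is equivariant, for a
constant $\kappa$ depending only on $E$ and $K$. There is no need to evaluate
$\kappa$. If $\rho$ is a sum of Dirichlet characters then $R(E,\rho)$ is itself
equivariant, so a single such $\rho$ with $L(E,\rho,1)\ne0$ forces
$\kappa\in\Q$. This twist is subject to no local conditions. It can therefore
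be produced from one auxiliary prime of good reduction, where non-vanishing is
an elementary estimate.

The use of Shimura's theorem, and the idea of testing it on an abelian twist,
are due to Bouganis and Dokchitser. The estimate is the easiest case of
Rohrlich's averaging argument \cite{Roh1}. Apart from standard facts we quote
only modularity, abelian base change, and Theorems \ref{thmQ} and \ref{thmShi}
below. All of these are also inputs to \cite{BD}, and no result proved there
is used.

\section{Notation and background results}

\subsection{Fields and Artin representations}

Number fields are subfields of $\CC$, and $\sigma$ denotes an arbitrary
automorphism of $\CC$. A \emph{character} of a number field $k$ is a
one-dimensional Artin representation over $k$. We identify it with a primitive
ideal character by sending a prime $v$ to a geometric Frobenius element. We
use the following notation.

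\smallskip
\begin{tabular}{ll}
$\Delta_k$, $\OO_k$ & discriminant and ring of integers of $k$.\\
$Nv$, $I_v$, $\Phi_v$ & norm, inertia group and geometric Frobenius of $v$.\\
$\Ind\psi$ & Artin representation over $\Q$ induced from $\psi$.\\
$\rho^\pm$ & $(\pm1)$-eigenspaces of complex conjugation on $\rho$.\\
$\rho^\sigma$ & representation with trace $\sigma\circ\Tr\rho$.\\
$\Q(\rho)$ & field generated by the values of $\Tr\rho$.\\
$e(x)$ & $\exp(2\pi ix)$.
\end{tabular}
\smallskip

We call a complex-valued function $Z$ of $\rho$ \emph{equivariant} if
$Z(\rho)^\sigma=Z(\rho^\sigma)$ for all $\sigma$. In that case $Z(\rho)$ is
fixed by $\Aut(\CC/\Q(\rho))$, so it lies in $\Q(\rho)$. Thus equivariance
includes algebraicity.

\subsection{Elliptic curves and their $L$-functions}

Throughout, $E/\Q$ is an elliptic curve of conductor $N_E$. Its periods
$\Omega_\pm=\Omega_\pm(E)$ are the integrals of a N\'eron differential over
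generators of $H_1(E(\CC),\Z)^\pm$, oriented so that $\Omega_+>0$ and
$\Omega_-=i|\Omega_-|$. For an Artin representation $\rho$ over $k$, put
$$
 P_v(\rho,X)=\det\bigl(1-X\Phi_v\mid(H\otimes\rho)^{I_v}\bigr),\qquad
 L(E/k,\rho,s)=\prod_vP_v(\rho,Nv^{-s})^{-1}.
$$
Here $H$ is the dual of the $\ell$-adic Tate module of $E$, for any $\ell$
prime to $v$, with scalars extended to $\CC$. These $L$-functions are
multiplicative in direct sums and invariant under induction. We omit $k$ when
it is $\Q$. The following standard lemma lets us add or remove finitely many
Euler factors.

\begin{lemma}\label{lemEuler}
As a function of the character $\psi$ of $k$, the number $P_v(\psi,Nv^{-1})$
is equivariant and never zero.
\end{lemma}

\begin{proof}
Let $U\subset H$ consist of the vectors fixed by an open subgroup of $I_v$,
so that $(H\otimes\psi)^{I_v}=(U\otimes\psi)^{I_v}$. If $E$ has potentially
good reduction at $v$, then $U=H$, the Weil group has rational traces on $U$,
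and the eigenvalues of $\Phi_v$ have absolute value $Nv^{1/2}$
\cite[\S2]{ST}. Otherwise $E$ is a Tate curve up to quadratic twist, and $U$
is a line on which the Weil group acts through $\{\pm1\}$. In both cases
$P_v(\psi,Nv^{-1})\neq0$. The trace of $\Phi_v^j$ on $(U\otimes\psi)^{I_v}$ is
the mean of $\Tr(\Phi_v^jg\mid U)\,\psi(\Phi_v^jg)$ over $g$ in a finite
quotient of $I_v$. It is therefore equivariant for every $j$, and hence so are
the coefficients of $P_v(\psi,X)$.
\end{proof}

\subsection{Modular forms}\label{ssMF}

Let $K$ be an imaginary abelian extension of $\Q$ of degree $2d$, let $F$ be
its maximal real subfield, and let $\eta$ be the quadratic character of $K/F$.
Our conventions for Hilbert modular forms over $F$ are those of \cite{ShiH}.
A form $\bg$ has Dirichlet series $\sum_\fm C(\fm,\bg)N\fm^{-s}$, and
$\bg^\sigma$ is the form with coefficients $C(\fm,\bg)^\sigma$.

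By modularity \cite{Wil,TW,BCDT} and base change \cite{Lan}, $E/F$ corresponds
to a primitive cusp form $\ff$ of parallel weight $2$ and trivial character.
Its coefficients are rational, and its level divides a power of $N_E$.

For a character $\psi$ of $K$, the Hecke $L$-series $L(\psi,s)$ is the
Dirichlet series of a holomorphic form over $F$ of parallel weight $1$ (see
\cite[\S\S3, 5]{ShiH}; it is an Eisenstein series when $\psi$ extends to $F$).
The character $\phi$ of this form is given at almost all primes by
\begin{equation}\label{eqPhi}
 \phi(\fm)=\eta(\fm)\,\psi(\fm\OO_K).
\end{equation}
Let $B$ be a positive integer divisible by $N_E\Delta_K$ and by the conductor
of $\psi$. Deleting the coefficients at the ideals not prime to $B$ leaves a
form $\bg_\psi$ of the same weight and character, and $\ff$ and $\bg_\psi$
have a common level $\fn$ that is a power of $B$. We use the same $B$ and $\fn$
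for all conjugates of $\psi$, so that $\bg_\psi^\sigma=\bg_{\psi^\sigma}$.

For any form $\bg$ of parallel weight $1$, level $\fn$ and character $\phi$,
the Rankin--Selberg product is
$$
 D(\ff,\bg,s)=\prod_{v\nmid\fn}\bigl(1-\phi(v)Nv^{1-2s}\bigr)^{-1}
 \sum_\fm C(\fm,\ff)\,C(\fm,\bg)\,N\fm^{-s}.
$$
When $\bg=\bg_\psi$ its Euler factors at $v\mid B$ are $1$, and Rankin's
identity at the remaining primes gives
\begin{equation}\label{eqRS}
 D(\ff,\bg_\psi,s)=L(E/K,\psi,s)\prod_{w\mid B}P_w(\psi,Nw^{-s}),
\end{equation}
where $w$ runs over primes of $K$.

\subsection{Gauss sums and $\epsilon$-factors}

The global $\epsilon$-factor $\epsilon(\rho)$ of an Artin representation over
$\Q$ is its root number times the positive square root of its conductor. It is
multiplicative in direct sums, and hence so is $R(E,\rho)$.

Let $k$ be a number field with different $\fd$, and $\xi$ a character of $k$
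of conductor $\fc$, extended by zero to the ideals not prime to $\fc$. Its
Gauss sum is
$$
 \tau_k(\xi)=\sum_x\xi(x\fc\fd)\,e(\Tr_{k/\Q}x)\neq0,
$$
where $x$ runs over totally positive representatives of
$\fc^{-1}\fd^{-1}/\fd^{-1}$. If $\xi$ is ramified at exactly $a$ real places,
then Hecke's functional equation \cite[\S3.3]{Miy} says that
\begin{equation}\label{eqEps}
 \epsilon(\Ind\xi)=i^{-a}\sqrt{|\Delta_k|}\;\tau_k(\xi).
\end{equation}

\begin{lemma}\label{lemGauss}
With $\phi$ as in \eqref{eqPhi}, the quotient
$\tau_F(\phi)/(\tau_F(\eta)\tau_K(\psi))$ is an equivariant function of $\psi$.
\end{lemma}

\begin{proof}
Choose a positive integer $B'$ divisible by the three conductors, and an
integer $t>0$ such that $\sigma$ acts on $\mu_{B'}$ by $\zeta\mapsto\zeta^t$.
In each of the three sums, the substitution $x\mapsto tx$ gives the classical
formula
$$
 \tau_k(\xi)^\sigma=\xi^\sigma(t\OO_k)^{-1}\,\tau_k(\xi^\sigma).
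$$
The extra factors cancel, because $\eta^\sigma=\eta$ and
$\phi^\sigma(t\OO_F)=\eta(t\OO_F)\psi^\sigma(t\OO_K)$.
\end{proof}

\subsection{Results from the theory of modular forms}

We quote two theorems on special values. The first comes from the rationality
of modular symbols.

\begin{theorem}[Birch, Manin \cite{Man}, Shimura \cite{ShiP}]\label{thmQ}
For Dirichlet characters $\theta$, the quotient
$L(E,\theta,1)/(\tau_\Q(\theta)\,\Omega_\pm)$ is equivariant, where $\pm$ is
the sign of $\theta(-1)$.
\end{theorem}

By Lemma \ref{lemEuler}, it makes no difference whether the Euler factors at
the conductor of $\theta$ are included. By \eqref{eqEps}, the quotient equals
$\theta(-1)R(E,\theta)$. So $R(E,\theta)$ is equivariant.

\begin{theorem}[{Shimura \cite[Theorem 4.2, Proposition 4.13]{ShiH}}]
\label{thmShi}
There is a constant $c_\ff\in\CC^\times$, depending only on $\ff$, with the
following property. Let $\bg$ be a holomorphic form over $F$, cuspidal or not,
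of parallel weight $1$ and character $\phi$, and let $\fn$ be a common level
of $\ff$ and $\bg$. Then $D(\ff,\bg,s)$ is entire, and for every $\sigma$,
$$
 \left(\frac{D(\ff,\bg,1)}{c_\ff\,\tau_F(\phi)}\right)^{\sigma}
 =\frac{D(\ff,\bg^\sigma,1)}{c_\ff\,\tau_F(\phi^\sigma)}.
$$
\end{theorem}

In terms of Shimura's normalised Petersson product one may take
$c_\ff=(2i)^d\pi^{3d}\langle\ff,\ff\rangle$. Our proof does not use this value.

\section{Twists induced from an imaginary abelian field}

We first show that the conjecture holds for all characters of $K$ up to one
common constant, and then test that constant on a character that comes from
$\Q$. For the test to say anything, the $L$-value must be non-zero. The next
lemma, a special case of Rohrlich's theorem \cite{Roh1}, arranges this. We
prove it at the end of the paper, using only \S2.

\begin{lemma}\label{lemNV}
Given a finite set $\Theta$ of Dirichlet characters, there is a Dirichlet
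character $\chi$ such that $L(E,\theta\chi,1)\neq0$ for all $\theta\in\Theta$.
\end{lemma}

\begin{theorem}\label{thmInd}
Let $E$ be an elliptic curve over $\Q$ and $K$ an imaginary abelian extension
of $\Q$. For every character $\psi$ of $K$, the function $L(E,\Ind\psi,s)$ is
holomorphic at $s=1$, and
$$
 R(E,\Ind\psi)^\sigma=R(E,\Ind\psi^\sigma)\qquad
 \text{for all }\sigma\in\Aut(\CC).
$$
\end{theorem}

\begin{proof}
We use the notation of \S\ref{ssMF}. Holomorphy follows from \eqref{eqRS},
Theorem \ref{thmShi} and Lemma \ref{lemEuler}. As $K$ has no real places,
$\dim(\Ind\psi)^\pm=d$ and $\epsilon(\Ind\psi)=\sqrt{|\Delta_K|}\,\tau_K(\psi)$.
Put
$$
 \kappa=\frac{c_\ff\,\tau_F(\eta)}{\sqrt{|\Delta_K|}\,(\Omega_+|\Omega_-|)^d},
$$
a non-zero number independent of $\psi$. By \eqref{eqRS},
$$
 \frac{R(E,\Ind\psi)}{\kappa}
 =\frac{D(\ff,\bg_\psi,1)}{c_\ff\,\tau_F(\phi)}
 \cdot\frac{\tau_F(\phi)}{\tau_F(\eta)\,\tau_K(\psi)}
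 \cdot\prod_{w\mid B}P_w(\psi,Nw^{-1})^{-1}.
$$
The three factors on the right are equivariant, by Theorem \ref{thmShi}, Lemma
\ref{lemGauss} and Lemma \ref{lemEuler} respectively. Hence
\begin{equation}\label{eqKappa}
 R(E,\Ind\psi)^\sigma=\frac{\kappa^\sigma}{\kappa}\,R(E,\Ind\psi^\sigma)
 \qquad\text{for all }\psi\text{ and }\sigma.
\end{equation}

Now let $\Theta$ be the character group of $\Gal(K/\Q)$, take $\chi$ from Lemma
\ref{lemNV}, and let $\psi_0$ be its restriction to $\Gal(\Qb/K)$. Then
$\Ind\psi_0=\bigoplus_{\theta\in\Theta}\theta\chi$, so Theorem \ref{thmQ} gives
$$
 R(E,\Ind\psi_0)^\sigma=R(E,\Ind\psi_0^\sigma)\neq0.
$$
Taking $\psi=\psi_0$ in \eqref{eqKappa} shows that $\kappa^\sigma=\kappa$, and
\eqref{eqKappa} becomes the assertion of the theorem.
\end{proof}

\begin{remark}
The period relation of \cite[Theorem 3.4]{BD} can be recovered afterwards. The
classical evaluation of quadratic Gauss sums gives
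$\tau_F(\eta)=i^d\sqrt{|\Delta_K|}/\Delta_F$, so $\kappa\in\Q$ says that
$c_\ff/(\Omega_+\Omega_-)^d\in\Q$.
\end{remark}

\section{The false Tate curve extension}

Let $p$ be an odd prime, let $m\geq1$ and $n\geq0$ be integers, and write
$K_j=\Q(\mu_{p^j})$ and $M=K_n(\sqrt[p^n]{m})$. We need only one well-known
fact about the representations of $G=\Gal(M/\Q)$.

\begin{lemma}\label{lemRep}
Every irreducible representation $\rho$ of $G$ is induced from a character of
$K_j$, for some $0\le j\le n$.
\end{lemma}

\begin{proof}
Kummer theory embeds $A=\Gal(M/K_n)$ in $\mu_{p^n}$, compatibly with the action
of $G$. Take a character of $A$ that occurs in $\rho$, of order $p^j$ say. Its
stabiliser in $G$ is $G_j=\Gal(M/K_j)$. By Clifford's theorem, $\rho$ is induced
from an irreducible representation of $G_j$ on which $A$ acts by scalars. Since
$G_j/A$ is cyclic, this representation has abelian image, so it is
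one-dimensional.
\end{proof}

\begin{theorem}[Bouganis--Dokchitser]\label{thmMain}
Let $E$ be an elliptic curve over $\Q$, let $p$ be an odd prime, and let $\rho$
be an Artin representation over $\Q$ that factors through
$\Q(\mu_{p^n},\sqrt[p^n]{m})$. Then $L(E,\rho,s)$ is holomorphic at $s=1$, the
number $R(E,\rho)$ of \eqref{eqR} lies in $\Q(\rho)$, and
$$
 R(E,\rho)^\sigma=R(E,\rho^\sigma)\qquad\text{for all }\sigma\in\Gal(\Qb/\Q).
$$
\end{theorem}

\begin{proof}
It suffices to prove holomorphy and equivariance under $\Aut(\CC)$. Both pass
to direct sums, so by Lemma \ref{lemRep} we may assume that $\rho$ is induced
from a character of $K_j$. If $j=0$, apply Theorem \ref{thmQ}. If $j\geq1$, then
$K_j$ is an imaginary abelian field and Theorem \ref{thmInd} applies.
\end{proof}

\begin{corollary}
If $k\subset\Q(\mu_{p^n},\sqrt[p^n]{m})$ has signature $(r_1,r_2)$, then
$$
 \frac{L(E/k,1)\sqrt{|\Delta_k|}}{\Omega_+^{r_1+r_2}|\Omega_-|^{r_2}}\in\Q.
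$$
\end{corollary}

\begin{proof}
Let $\rho$ be induced from the trivial character of $k$. By \eqref{eqEps}, the
displayed quotient is $|\Delta_k|R(E,\rho)$, and $\Q(\rho)=\Q$.
\end{proof}

\subsection*{A non-vanishing twist}

It remains to prove Lemma \ref{lemNV}. Following Rohrlich \cite{Roh1}, we
average the $L$-value over a Galois orbit of characters; see \cite{PT} for much
more uniform results obtained in this way. As the conductor is at our disposal,
we make it an even power of a single good prime.

\begin{proof}[Proof of Lemma \ref{lemNV}]
Fix an odd prime $q$ that divides neither $N_E$ nor the conductor or the order
of any $\theta\in\Theta$. Let $Q=q^{2j}$, and let $X$ be the set of Dirichlet
characters modulo $Q$ of order $Q/q$. They are primitive. We fix
$\theta\in\Theta$ and show that, for all large $j$, every $\chi\in X$ has
$L(E,\theta\chi,1)\ne0$. The group $\Aut(\CC/\Q(\theta))$ acts transitively on
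$X$, so by Theorem \ref{thmQ} it is enough to find one such $\chi$.

Let $h=\sum b_\nu e(\nu z)$ be the weight $2$ newform attached to the twist of
$E$ by $\theta$. Its level $N$ is prime to $q$. The reciprocal roots of its
Euler factor at a prime $\ell$ have absolute value at most $\sqrt\ell$, so
$b_\nu/\nu\ll\nu^{-1/3}$. (Implied constants do not depend on $j$.) By the
same bound and Lemma \ref{lemEuler}, $L(E,\theta\chi,s)$ vanishes at $s=1$ if
and only if $L(h,\chi,s)=\sum b_\nu\chi(\nu)\nu^{-s}$ does. We show that the
mean of $L(h,\chi,1)$ over $X$ tends to $1$ as $j\to\infty$.

Cut the Mellin integral for $L(h,\chi,1)$ at $y=Q^{-4/3}$, and apply the
functional equation of the twist \cite[\S4.3]{Miy} to the lower part. This
gives
\begin{equation}\label{eqAFE}
 L(h,\chi,1)=\sum_{\nu\geq1}\frac{b_\nu\chi(\nu)}{\nu}e^{-2\pi\nu y}
 +\omega\,\chi(N)\frac{\tau_\Q(\chi)^2}{Q}
 \sum_{\nu\geq1}\frac{\overline{b_\nu\chi(\nu)}}{\nu}e^{-2\pi\nu/(NQ^2y)},
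\end{equation}
where $|\omega|=1$ and $\omega$ does not depend on $\chi\in X$.

Let $\lambda(\nu)$ be the mean of $\chi(\nu)$ over $X$, and put $r=q(q-1)$. The
primitive $q^a$-th roots of unity sum to zero when $a\ge2$, and each
$\chi\in X$ has kernel of order $q-1$. So $\lambda$ is supported on the $r$
residue classes with $\nu^r\equiv1\pmod Q$. We shall twice use the bound
$$
 \sum_{\nu\geq1}\nu^{-1/3}e^{-\nu x}\le\int_0^\infty t^{-1/3}e^{-tx}\,dt
 \ll x^{-2/3}\qquad(x>0).
$$

Consider the mean of the first sum in \eqref{eqAFE}. The term $\nu=1$ tends to
$1$. At most $r$ terms with $1<\nu<Q$ survive, and they have $\nu>Q^{1/r}$, so
they tend to $0$. The terms with $\nu\geq Q$, grouped into intervals of length
$Q$, contribute
$$
 \ll\sum_{a\ge1}(aQ)^{-1/3}e^{-2\pi aQy}\ll Q^{-1/3}(Qy)^{-2/3}=Q^{-1/9}.
$$

In the second sum only $\nu$ prime to $q$ occur. Expanding the Gauss sums, we
find that the mean of $\chi(N)\overline{\chi}(\nu)\tau_\Q(\chi)^2$ is
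$$
 \sum_{t}\lambda(t)\,S(t\nu/N),\qquad\text{where}\quad
 S(u)=\sum_xe\Bigl(\frac{x+u/x}{Q}\Bigr),
$$
with $t$, $x$ and the quotients $t\nu/N$, $u/x$ taken in $(\Z/Q\Z)^\times$.
Replacing $x$ by $x(1+zq^j)$ multiplies a term of $S(u)$ by
$e(z(x-u/x)/q^j)$. Averaging over $z$ modulo $q^j$ leaves only the terms with
$x^2\equiv u\pmod{q^j}$, so $|S(u)|\le2q^j=2Q^{1/2}$. The mean of the second
term of \eqref{eqAFE} is therefore
$$
 \ll Q^{-1/2}(Q^2y)^{2/3}=Q^{-1/18}.
$$
Hence the mean of $L(h,\chi,1)$ tends to $1$. As $\Theta$ is finite, one large
$j$ serves for all $\theta\in\Theta$, and any $\chi\in X$ is then as required.
\end{proof}

\end{document}
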